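\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xcolor,framed}
\usepackage[hidelinks]{hyperref}
\definecolor{shadecolor}{RGB}{240,240,240}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hv}{\widehat v}

\title{Almost Envy-Freeness under Heterogeneous Category Capacities:\\ Two Goods Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods that are grouped into categories, where
every agent has an additive valuation and her own capacity in each category.
For any number of agents and categories, we prove that there is a complete feasible
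allocation that is feasibly envy-free up to two goods (FEF2).
To our knowledge, no bound independent of both numbers was known.
We also prove that there is a complete feasible allocation in which each agent can
eliminate all of her feasible envy by adding one good to her bundle and giving up at
most one.
Both results follow from an approximate market equilibrium in which no good is sold
twice, unsold goods are free, and each agent lacks at most one good of a bundle that
she demands.
We do not decide whether the bound of two goods can be lowered to one.
\end{abstract}

\section{Introduction}\label{sec:intro}

In discrete fair division, a set $M$ of $m$ indivisible goods is to be shared by a set
$N$ of $n$ agents. Envy cannot always be avoided, so one usually asks for
\emph{envy-freeness up to one good} (EF1), which is attainable when bundles are
unrestricted~\cite{LMMS04,Bud11}. In applications they often are restricted. Shifts
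belong to days and courses belong to departments, and an agent can take only so many
of each kind. Biswas and Barman~\cite{BB18} modeled this by dividing the goods into
$\ell$ \emph{categories} with capacities. For additive valuations, they proved that all
goods can be allocated in an EF1 manner if the agents have the same capacities.

Capacities, however, tend to be personal: an employee may work part time, or be
ineligible for some shifts. Dror, Feldman, and Segal-Halevi~\cite{DFS23} studied such
\emph{heterogeneous} capacities. In their model an agent compares her bundle only with
those parts of other bundles that she could hold herself, which is called
\emph{feasible envy}. They obtained complete allocations with feasible envy at most one
good in four cases: two agents, two categories, identical valuations, and binary
valuations. They left the general case open.

The difficulty is that the algorithm of~\cite{BB18} lets agents trade whole bundles
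along envy cycles, which heterogeneous capacities forbid. Without such trades, envy may
accumulate from one category to the next. Applying the two-category theorem
of~\cite{DFS23} to pairs of categories bounds it by $\lceil \ell/2\rceil$ goods, but we
know of no bound that is independent of both $n$ and $\ell$.

\begin{shaded}\noindent\textbf{Question 1.}
\textit{Under heterogeneous capacities, is there always a complete allocation whose
feasible envy is at most a constant number of goods?}
\end{shaded}

Removing goods is not the only way to measure envy. An agent may instead ask how much
her own bundle must change before she envies nobody. For unconstrained instances,
Barman and Verma~\cite{BV25} showed that one change per agent is compatible with Pareto
optimality. Under common category constraints, Igarashi and Meunier~\cite{IM26}
obtained Pareto optimal allocations in which envy disappears after a number of
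reallocations that grows with $n$.

\begin{shaded}\noindent\textbf{Question 2.}
\textit{Under heterogeneous capacities, is there always a complete allocation in which
one extra good frees any given agent of all feasible envy?}
\end{shaded}

\subsection{Our Contributions}

We answer both questions affirmatively, for arbitrary additive valuations and any
number of agents and categories.

\begin{shaded}\noindent\textbf{Result 1. (Theorem~\ref{thm:fef2})}
\textit{Every instance has a complete feasible FEF2 allocation.}
\end{shaded}

Here FEF2 means that envy towards any feasible part of another bundle disappears when
at most two goods are removed from that part. Dror et al.\ use a stronger definition,
in which the goods are removed before the part is chosen. For that definition our
allocation needs at most $2+\Delta$ removals, where $\Delta$ is the largest difference
between two positive capacities in the same category. The bound is thus again two when
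each category has a common quota but only some agents are eligible for it. Result~1
does not settle the one-good question of~\cite{DFS23}.

\begin{shaded}\noindent\textbf{Result 2. (Theorem~\ref{thm:add})}
\textit{Every instance has a complete feasible allocation that is feasibly envy-free up
to one addition. No feasible allocation gives all agents strictly more than they have
after their additions.}
\end{shaded}

Both results come from a market with nearly equal budgets. An ordinary fractional
equilibrium is hard to round, because agents can be indifferent along long cycles
within a category, and one agent can lie on such cycles in many categories. We
therefore change the way prices react to demand. A good counts as demanded only by
agents who request almost all of it, and the market clears before any request is full.
Every agent who obtains a good is then indifferent about it, which imposes one equation
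for each price. Every good that she fails to obtain imposes a further equation. For
generic valuations and budgets there cannot be more equations than unknowns, and this
count shows that no agent misses more than one good.

The surrounding framework is borrowed. Budgets with personal values for money come from
Hylland and Zeckhauser~\cite{HZ79}, slightly unequal budgets from Budish~\cite{Bud11},
and the comparison of prices after deleting the most expensive good from Barman et
al.~\cite{BKV18}. Selecting welfare weights by a fixed point and then removing a
perturbation is the plan of several recent existence
proofs~\cite{Mah26,IM26,BV25,LLTZ26}. Counting dimensions for generic economies goes
back to Debreu~\cite{Deb70}. What we add is the clearing rule and the count that it
makes possible.

\subsection{Related Work}

We mention only the closest work; see~\cite{Suk21} for a survey of fair division under
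constraints.

\paragraph{Heterogeneous Constraints.}
Feasible envy is also standard under budget and generalized assignment
constraints~\cite{WLG21,BKSS23,LT26}, and our definition of FEF2 follows that
literature. There, goods may be left to a charity. Completeness is what makes our
problem difficult, and the shared categories matter: if agents partition the goods in
different ways, a complete allocation that is fair up to one good may not
exist~\cite{DFS23}.

\paragraph{Common Constraints.}
Shoshan et al.~\cite{SHS23} combined almost envy-freeness with Pareto optimality for two
agents under category constraints. Cookson et al.~\cite{CSV26} obtained EF1 and
fractional Pareto optimality for balanced allocations. Under a common matroid, complete
EF1 allocations exist for identical additive valuations~\cite{BLRT26}, and for three
additive agents if the matroid is laminar~\cite{CS26}. These results do not cover
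capacities that vary across agents.

\subsection{Organization}

Section~\ref{sec:prelim} defines the model. Section~\ref{sec:market} constructs the
approximate equilibrium. Sections~\ref{sec:fef2} and~\ref{sec:add} derive Results~1
and~2 from it, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminary}\label{sec:prelim}

The set $M$ of $m\ge1$ goods is partitioned into categories $C_1,\dots,C_\ell$. Each
agent $i\in N$ has an additive valuation $v_i$ with $v_i(e)\ge0$ for all $e\in M$, and
an integer capacity $k_{ih}\ge0$ for each category $C_h$. A bundle $T$ is
\emph{feasible for $i$} if $|T\cap C_h|\le k_{ih}$ for every $h$. An allocation
$\bX=(X_i)_{i\in N}$ consists of pairwise disjoint bundles. It is \emph{feasible} if
each $X_i$ is feasible for $i$, and \emph{complete} if the bundles cover $M$. We assume
throughout that
\begin{equation}\label{eq:room}
\sum_{i\in N}k_{ih}\ge|C_h|\qquad\text{for every }h,
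\end{equation}
which is necessary and sufficient for a complete feasible allocation to exist.

We write $T+e$ for $T\cup\{e\}$ and $T-e$ for $T\setminus\{e\}$. For $y\in\R^M$, we
write $y(T)=\sum_{e\in T}y(e)$. The \emph{feasible value} of a bundle $S$ for agent $i$
is
\[
\hv_i(S)=\max\{v_i(T):T\subseteq S,\ T\text{ is feasible for }i\}.
\]

\begin{definition}[FEF$q$]
A feasible allocation $\bX$ is \emph{feasibly envy-free up to $q$ goods} (FEF$q$) if,
for all $i,j\in N$ and every $T\subseteq X_j$ that is feasible for $i$, there is
$R\subseteq T$ with $|R|\le q$ and $v_i(X_i)\ge v_i(T\setminus R)$.
It is \emph{strongly} FEF$q$ if, for all $i,j\in N$, there is $R\subseteq X_j$ with
$|R|\le q$ and $v_i(X_i)\ge\hv_i(X_j\setminus R)$.
\end{definition}

Strong FEF1 is the notion called F-EF1 in~\cite{DFS23}. When all agents have the same
capacities, both versions coincide with EF$q$. We set
\[
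\Delta=\max\{k_{jh}-k_{ih}: i,j\in N,\ 1\le h\le\ell,\ k_{ih}\ge1\}.
\]

\begin{definition}[One addition]
A feasible allocation $\bX$ is \emph{feasibly envy-free up to one addition} if each
agent $i$ has a good $a_i\in M$ such that $\hv_i(X_i+a_i)\ge\hv_i(X_j)$ for all
$j\in N$.
\end{definition}

The same good $a_i$ serves against all other agents. Since $X_i$ is feasible, agent $i$
attains $\hv_i(X_i+a_i)$ by dropping at most one good from $X_i+a_i$.

\section{The Existence of Near-Equilibria}\label{sec:market}

In this section we construct the prices and bundles behind both results. Fix
$r\in\{0,1\}$. Given prices $p\in\R_{\ge0}^M$, the \emph{bill} for a vector
$y\in[0,1]^M$ is
\[
\beta(y)=\sum_{e\in M}p(e)y(e)-r\cdot\max_{e\in M}\{p(e)y(e)\}.
\]
For a bundle $S$, we write $\beta(S)=\beta(\one_S)$. This is the price of $S$ if $r=0$,
and its price without a most expensive good if $r=1$. In both cases $\beta$ is
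nondecreasing in $y$, because for $r=1$ it equals $\min_e\sum_{f\ne e}p(f)y(f)$.

\begin{definition}[Near-equilibrium]\label{def:ne}
Let $A>0$ and let $b\in\R_{>0}^N$ be a vector of budgets. A \emph{near-equilibrium}
consists of weights $\alpha_i\in(0,A]$, prices $p(e)\ge0$, surpluses $\sigma_{ih}\ge0$,
and bundles $Y_i\subseteq Z_i$ such that:
\begin{enumerate}[label=(\roman*)]
\item the bundles $Y_i$ are pairwise disjoint, and every good outside their union has
price zero;
\item $Z_i$ is feasible for $i$, $|Z_i\setminus Y_i|\le1$, and $|Z_i\cap C_h|=k_{ih}$
whenever $\sigma_{ih}>0$;
\item if $k_{ih}\ge1$ and $e\in C_h$, then $\alpha_iv_i(e)\le p(e)+\sigma_{ih}$, with
equality for $e\in Z_i$;
\item $\beta(Y_i)\le b_i$, and $\beta(Z_i)\ge b_i$ unless $\alpha_i=A$.
\end{enumerate}
\end{definition}

Informally, agent $i$ demands $Z_i$ and receives $Y_i$. The bundles $Z_i$ may overlap.

\begin{theorem}\label{thm:ne}
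Fix the categories, the capacities, $r\in\{0,1\}$, and $A>0$. A near-equilibrium exists
for all $(v,b)\in\R_{>0}^{N\times M}\times\R_{>0}^N$ outside a set of Lebesgue measure
zero.
\end{theorem}

We prove the theorem in three steps. We first find fractional demands that clear the
market under a nonlinear rule. We then extract bundles from them. Finally, we count
ties to show that these bundles have the required properties.

\subsection{Price Selection via Kakutani}

We use Kakutani's theorem~\cite{Kak41}: a correspondence from a nonempty compact convex
subset of a Euclidean space to itself has a fixed point if it has a closed graph and
nonempty convex values.

Let $\varepsilon=1/(4m)$, so that $1-\varepsilon\ge3/4$. Define continuous functions
$c,\omega:[0,1]\to[0,1]$ by
\[
c(t)=\max\Bigl\{0,\frac{t-(1-\varepsilon)}{\varepsilon}\Bigr\},
\qquad
\omega(t)=\begin{cases}
0,&t\le2/3,\\
\dfrac{t-2/3}{1/3-\varepsilon},&2/3\le t\le1-\varepsilon,\\
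1,&t\ge1-\varepsilon.
\end{cases}
\]
A request for a fraction $t$ of a good places a \emph{claim} $c(t)$ on it, and is billed
as a fraction $\omega(t)$. We apply $\omega$ to vectors coordinatewise. Let
\[
P_i=\{y\in[0,1]^M:y(C_h)\le k_{ih}\text{ for every }h\}.
\]

\begin{lemma}\label{lem:fixed}
For every $(v,b)$ with positive entries, there are $x_i\in P_i$, $\alpha_i\in(0,A]$,
$p(e)\ge0$, and $\sigma_{ih}\ge0$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\sum_i c(x_i(e))\le1/2$ for every $e$, with equality if $p(e)>0$; in particular,
$x_i(e)<1$ for all $i$ and $e$;
\item $\beta(\omega(x_i))\le b_i$, with equality unless $\alpha_i=A$;
\item if $k_{ih}\ge1$ and $e\in C_h$, then $\alpha_iv_i(e)\le p(e)+\sigma_{ih}$, with
equality if $x_i(e)>0$;
\item if $\sigma_{ih}>0$, then $k_{ih}\ge1$ and $x_i(C_h)=k_{ih}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar p=1+A\max_{i,e}v_i(e)$. Map each point $(x,\alpha,p)$ of
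$\prod_iP_i\times[0,A]^N\times[0,\bar p]^M$ to the set of points $(x',\alpha',p')$ of
the same domain that maximize, for all $i$ and $e$, the quantities
\[
\sum_{f\in M}\bigl(\alpha_iv_i(f)-p(f)\bigr)x_i'(f),\qquad
\alpha_i'\bigl(b_i-\beta(\omega(x_i))\bigr),\qquad
p'(e)\Bigl(\sum_{j\in N}c(x_j(e))-\frac12\Bigr).
\]
Here $\beta$ uses the prices $p$. Each quantity is linear in its own block of primed
variables, with coefficients that are continuous in $(x,\alpha,p)$. Kakutani's theorem
therefore gives a fixed point $(x,\alpha,p)$.

If the claims on $e$ exceeded $1/2$, then $p(e)=\bar p>\alpha_iv_i(e)$ for all $i$. No
agent would request $e$, a contradiction. If the claims are below $1/2$, then $p(e)=0$.
Since $c(1)=1$, this proves~(a).

Suppose that $\alpha_i=0$. Then $x_i$ is supported on goods of price zero, so
$\beta(\omega(x_i))=0<b_i$, which forces $\alpha_i=A$. This contradiction shows that
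$\alpha_i>0$. A bill above $b_i$ would force $\alpha_i=0$, and a bill below $b_i$ forces
$\alpha_i=A$. This proves~(b).

Set $\sigma_{ih}=0$ if $k_{ih}=0$, and otherwise set
\[
\sigma_{ih}=\max\Bigl\{0,\ \max_{e\in C_h}\{\alpha_iv_i(e)-p(e)\}\Bigr\}.
\]
The inequality in~(c) is immediate. By~(a), no coordinate of $x_i$ equals one. If
$x_i(e)>0$ and $\alpha_iv_i(e)-p(e)<\sigma_{ih}$, agent $i$ could improve her objective
by decreasing $x_i(e)$ and, if $\sigma_{ih}>0$, moving this mass to a good of $C_h$ that
attains $\sigma_{ih}$. If $\sigma_{ih}>0$ and $x_i(C_h)<k_{ih}$, she could improve it by
requesting more of such a good. This proves~(c) and~(d).
\end{proof}

\subsection{From Fractional Demands to Bundles}

Fix a solution as in Lemma~\ref{lem:fixed}. We split the support of $x_i$ in $C_h$ into
the claimed goods and the remaining ones:
\[
Y_{ih}=\{e\in C_h:x_i(e)>1-\varepsilon\},\qquad
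G_{ih}=\{e\in C_h:0<x_i(e)\le1-\varepsilon\}.
\]
The number of \emph{spare ties} of agent $i$ in $C_h$ is
\[
d_{ih}=\begin{cases}|G_{ih}|-1,&\sigma_{ih}>0,\\ |G_{ih}|,&\sigma_{ih}=0.\end{cases}
\]
Let $Y_i=\bigcup_hY_{ih}$ and $d_i=\sum_hd_{ih}$. The next lemma shows that an agent with
few spare ties has an almost integral demand.

\begin{lemma}\label{lem:local}
We have $d_{ih}\ge0$ for all $i$ and $h$. If $d_i\le1$, then there is a bundle
$Z_i\supseteq Y_i$ in the support of $x_i$ such that $Z_i$ is feasible for $i$,
$|Z_i\setminus Y_i|\le d_i$, $|Z_i\cap C_h|=k_{ih}$ whenever $\sigma_{ih}>0$, and
\begin{equation}\label{eq:sandwich}
\one_{Y_i}\le\omega(x_i)\le\one_{Z_i}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $h$ and put $z=k_{ih}-|Y_{ih}|$. Since
$x_i(Y_{ih})\ge|Y_{ih}|-m\varepsilon=|Y_{ih}|-1/4$, we have
\begin{equation}\label{eq:mass}
0\le x_i(G_{ih})\le z+1/4.
\end{equation}
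As $z$ is an integer, $z\ge0$. If $\sigma_{ih}>0$, then $x_i(C_h)=k_{ih}\ge1$ while every
coordinate is below one. The support of $x_i$ then contains at least $k_{ih}+1$ goods of
$C_h$, so
\begin{equation}\label{eq:ties}
d_{ih}=|G_{ih}|-1\ge z\qquad\text{whenever }\sigma_{ih}>0.
\end{equation}
Thus $d_{ih}\ge0$ in all cases. Now assume $d_i\le1$. We define $Z_i\cap C_h$ by
distinguishing three cases.
\begin{itemize}
\item \textbf{Case 1: $z=0$ or $G_{ih}=\varnothing$.} Take $Y_{ih}$.
By~\eqref{eq:mass}, every good of $G_{ih}$ has $x_i(e)\le1/4$. If $\sigma_{ih}>0$, then
$G_{ih}\ne\varnothing$ by~\eqref{eq:ties}, so $z=0$ and the category is full.
\item \textbf{Case 2: $z\ge1$, $G_{ih}\ne\varnothing$, and $\sigma_{ih}=0$.} Then
$d_{ih}=1$ and $G_{ih}$ consists of one good $a$. Take $Y_{ih}+a$.
\item \textbf{Case 3: $z\ge1$ and $\sigma_{ih}>0$.} By~\eqref{eq:ties}, $z=d_{ih}=1$ and
$G_{ih}=\{a,a'\}$, say with $x_i(a)\ge x_i(a')$. Take $Y_{ih}+a$, which fills the
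category. By~\eqref{eq:mass}, $x_i(a')\le5/8$.
\end{itemize}
In each case we respect the capacity and add at most $d_{ih}$ goods to $Y_{ih}$. Every
good of $C_h$ that we omit has $x_i(e)<2/3$, and hence $\omega(x_i(e))=0$. Since $\omega$
equals one on the claimed goods, \eqref{eq:sandwich} follows.
\end{proof}

\subsection{The Counting Argument}

It remains to bound the number of spare ties. Consider the sets
\begin{gather*}
F=\{(i,e):x_i(e)>0\},\qquad Q=\{e:p(e)>0\},\qquad S=\{(i,h):\sigma_{ih}>0\},\\
I=\{i:\alpha_i<A\},\qquad J=\{i\in I:d_i=0\}.
\end{gather*}
We call $(F,Q,S,I,J,(Y_i)_{i\in N})$ the \emph{pattern} of the solution. The sets $F$
and $J$ index equations, while $I$, $Q$, and $S$ index unknowns.

\begin{lemma}\label{lem:generic}
For all $(v,b)$ outside a set of measure zero, every solution as in
Lemma~\ref{lem:fixed} satisfies
\begin{equation}\label{eq:count}
|F|+|J|\le|I|+|Q|+|S|.
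\end{equation}
\end{lemma}

\begin{proof}
There are finitely many possible patterns. Fix one that violates~\eqref{eq:count}, and
suppose that $(v,b)$ has a solution with this pattern. By Lemma~\ref{lem:fixed}(c),
\[
v_i(e)=\frac{p(e)+\sigma_{ih}}{\alpha_i}\qquad\text{for all }(i,e)\in F
\text{ with }e\in C_h.
\]
For $i\in J$, Lemma~\ref{lem:local} gives $\omega(x_i)=\one_{Y_i}$, so
Lemma~\ref{lem:fixed}(b) gives
\[
b_i=\beta(Y_i)\qquad\text{for all }i\in J.
\]
The pattern fixes $\alpha_i=A$ outside $I$, $p(e)=0$ outside $Q$, and $\sigma_{ih}=0$
outside $S$. The right-hand sides of the two displays do not involve $x$. They thus
define a locally Lipschitz map, depending only on the pattern, from
$\R_{>0}^{I}\times\R_{>0}^{Q}\times\R_{>0}^{S}$ to $\R^F\times\R^J$. Its domain has
smaller dimension than its target, so its image has measure zero. The projection of
$(v,b)$ to the coordinates $F$ and $J$ lies in this image. Hence the pairs $(v,b)$ that
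admit this pattern lie in a set of measure zero, and we take the union over the
patterns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ne}]
Take $(v,b)$ outside the exceptional set of Lemma~\ref{lem:generic}, and a solution from
Lemma~\ref{lem:fixed}. By the definition of spare ties,
\[
|F|=\sum_i|Y_i|+\sum_{i,h}|G_{ih}|=\sum_i|Y_i|+|S|+\sum_id_i.
\]
Substituting this into~\eqref{eq:count} yields
\begin{equation}\label{eq:squeeze}
\Bigl(\sum_i|Y_i|-|Q|\Bigr)+\sum_id_i\le|I\setminus J|=|\{i\in I:d_i\ge1\}|.
\end{equation}
By Lemma~\ref{lem:fixed}(a), every good of positive price is claimed, so
$Q\subseteq\bigcup_iY_i$ and the first term is nonnegative. The second term is at least
the right-hand side. Both of these bounds must therefore be equalities. The first
equality says that the bundles $Y_i$ partition $Q$, which is condition~(i) of
Definition~\ref{def:ne}. The second implies that $d_i\le1$ for every agent.

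Lemma~\ref{lem:local} now supplies bundles $Z_i$ that satisfy~(ii). Each $Z_i$ lies in
the support of $x_i$, so (iii) follows from Lemma~\ref{lem:fixed}(c). Finally,
\eqref{eq:sandwich} and the monotonicity of $\beta$ give
$\beta(Y_i)\le\beta(\omega(x_i))\le\beta(Z_i)$. Together with
Lemma~\ref{lem:fixed}(b), this is~(iv).
\end{proof}

\section{The Existence of FEF2 Allocations}\label{sec:fef2}

We now turn near-equilibria into complete allocations, and prove our main theorem.

\begin{theorem}\label{thm:fef2}
Every instance has a complete feasible allocation that is both FEF2 and strongly
FEF$(2+\Delta)$.
\end{theorem}

\subsection{Perturbation and Completion}\label{sec:perturb}

This subsection applies to both values of $r$. Let $V=1+\max_{i,e}v_i(e)$, take
$\delta\in(0,1)$, and set $A=1/\delta$. By Theorem~\ref{thm:ne}, we can choose
valuations $v^\delta$ and budgets $b$ with
\[
v_i(e)<v_i^\delta(e)<v_i(e)+\delta\qquad\text{and}\qquad1<b_i<1+\delta
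\]
for which a near-equilibrium exists. Fix one.

Starting from the bundles $Y_i$, give each remaining good to any agent who still has room
in its category. Such an agent exists by~\eqref{eq:room}. The result is a complete
feasible allocation $\bX$ with $X_i\supseteq Y_i$. All added goods have price zero, so
\begin{equation}\label{eq:bill}
\beta(X_j)=\beta(Y_j)\le b_j<1+\delta\qquad\text{for every }j\in N.
\end{equation}
By Definition~\ref{def:ne}(iii), every bundle $T$ that is feasible for $i$ satisfies
\begin{equation}\label{eq:dual}
\alpha_iv_i^\delta(T)\le p(T)+\sum_h|T\cap C_h|\,\sigma_{ih},
\qquad\text{with equality if }T\subseteq Z_i.
\end{equation}
The following lemma converts comparisons of prices into comparisons of values.

\begin{lemma}\label{lem:compare}
Let $W\subseteq Z_i$ satisfy $p(W)\ge1$ unless $\alpha_i=A$. Let $T$ be feasible for
$i$, with $p(T)\le1+\delta$ and $|T\cap C_h|\le|W\cap C_h|$ whenever $\sigma_{ih}>0$.
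Then $v_i^\delta(T)\le v_i^\delta(W)+\delta\max\{2,mV\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dual}, $v_i^\delta(T)-v_i^\delta(W)\le(p(T)-p(W))/\alpha_i$. If
$\alpha_i=A$, this is at most $(1+\delta)\delta\le2\delta$. Otherwise it is at most
$\delta/\alpha_i$. In that case \eqref{eq:dual} also gives
$1\le p(W)\le\alpha_iv_i^\delta(W)\le\alpha_imV$, so $\delta/\alpha_i\le\delta mV$.
\end{proof}

\subsection{The Limiting Argument}

We first prove a statement that identifies the goods to be removed. One is determined by
the envied agent, and the others lie in a single category determined by the envious
agent.

\begin{lemma}\label{lem:structure}
There are a complete feasible allocation $\bX$, a good $g_j\in X_j$ for each nonempty
bundle, and at most one \emph{marked} category for each agent, with the following
properties. An agent has positive capacity in her marked category. Moreover,
$v_i(X_i)\ge v_i(T)$ whenever $T\subseteq X_j-g_j$ is feasible for $i$ and, if $i$ has a
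marked category $C_h$, satisfies $|T\cap C_h|\le k_{ih}-1$.
\end{lemma}

\begin{proof}
Apply Section~\ref{sec:perturb} with $r=1$. For each nonempty $X_j$, let $g_j$ be a most
expensive good in it. By~\eqref{eq:bill}, $p(X_j-g_j)\le1+\delta$.

If $Z_i\setminus Y_i$ contains a good, mark its category for agent $i$. Since $Z_i$ is
feasible, her capacity there is positive. Consider a category with $\sigma_{ih}>0$. By
Definition~\ref{def:ne}(ii), $|Y_i\cap C_h|$ equals $k_{ih}-1$ if the category is marked
for $i$, and $k_{ih}$ otherwise. Furthermore, $\beta(Z_i)$ omits a most expensive good of
$Z_i$, whereas $Y_i$ omits at most one good of $Z_i$. Hence
\[
p(Y_i)\ge\beta(Z_i)\ge b_i>1\qquad\text{unless }\alpha_i=A.
\]
Lemma~\ref{lem:compare} thus applies with $W=Y_i$ to every $T$ as in the statement. As
$Y_i\subseteq X_i$, we obtain
\begin{equation}\label{eq:approx}
v_i^\delta(T)\le v_i^\delta(X_i)+\delta\max\{2,mV\}.
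\end{equation}

There are finitely many possibilities for the allocation, the goods $g_j$, and the marks.
One of them occurs along a sequence $\delta\to0$. Along this sequence $v^\delta\to v$, so
\eqref{eq:approx} gives $v_i(T)\le v_i(X_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fef2}]
Take the allocation of Lemma~\ref{lem:structure}, and fix $i,j\in N$. We may assume that
$X_j\ne\varnothing$. If $i$ has no marked category, then $v_i(X_i)\ge\hv_i(X_j-g_j)$,
which gives both conditions. Suppose that $C_h$ is marked for $i$.

Let $T\subseteq X_j$ be feasible for $i$. Remove $g_j$ if it belongs to $T$. If $k_{ih}$
goods of $C_h$ remain, remove one of them. By Lemma~\ref{lem:structure}, agent $i$ values
the rest of $T$ at most $v_i(X_i)$. Hence $\bX$ is FEF2.

For the strong condition, recall that $|X_j\cap C_h|\le k_{jh}\le k_{ih}+\Delta$. Let $R$
consist of $g_j$ and at most $\Delta+1$ goods of $X_j\cap C_h$, chosen so that at most
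$k_{ih}-1$ goods of $C_h$ remain. Lemma~\ref{lem:structure} applies to every subset of
$X_j\setminus R$ that is feasible for $i$, and so $v_i(X_i)\ge\hv_i(X_j\setminus R)$.
\end{proof}

\section{Envy-Freeness up to One Addition}\label{sec:add}

If agents are billed for all of their goods, then a demanded bundle is, in the limit, as
expensive as any allocated bundle. This yields our second result.

\begin{theorem}\label{thm:add}
Every instance has a complete feasible allocation $\bX$ and goods $(a_i)_{i\in N}$ such
that:
\begin{enumerate}[label=(\roman*)]
\item $\hv_i(X_i+a_i)\ge\hv_i(X_j)$ for all $i,j\in N$;
\item no feasible allocation $(B_i)_{i\in N}$ satisfies $v_i(B_i)>\hv_i(X_i+a_i)$ for
every $i\in N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Section~\ref{sec:perturb} with $r=0$. As before, we may pass to a sequence
$\delta\to0$ along which $\bX$ and all bundles $Y_i,Z_i$ are the same. Let $a_i$ be the
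good in $Z_i\setminus Y_i$ if there is one, and an arbitrary good otherwise. Then $Z_i$
is a feasible subset of $X_i+a_i$, so $\hv_i(X_i+a_i)\ge v_i(Z_i)$.

Let $T\subseteq X_j$ be feasible for $i$. By~\eqref{eq:bill}, $p(T)\le p(X_j)\le1+\delta$.
By Definition~\ref{def:ne}, $Z_i$ fills every category with $\sigma_{ih}>0$, and
$p(Z_i)>1$ unless $\alpha_i=A$. Lemma~\ref{lem:compare} applies with $W=Z_i$. Letting
$\delta\to0$ gives $v_i(T)\le v_i(Z_i)$, which proves~(i).

Now let $(B_i)_{i\in N}$ be feasible. The bundles $Z_i$ cover all goods of positive price,
so \eqref{eq:dual} gives
\[
\sum_i\alpha_iv_i^\delta(Z_i)=\sum_ip(Z_i)+\sum_{i,h}k_{ih}\sigma_{ih}
\ge p(M)+\sum_{i,h}k_{ih}\sigma_{ih}\ge\sum_i\alpha_iv_i^\delta(B_i).
\]
All weights are positive. For each $\delta$, some agent therefore has
$v_i^\delta(B_i)\le v_i^\delta(Z_i)$. The same agent does so infinitely often, and in the
limit $v_i(B_i)\le v_i(Z_i)\le\hv_i(X_i+a_i)$. This proves~(ii).
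\end{proof}

\section{Conclusion and Open Problem}\label{sec:conclusion}

We have shown that, under heterogeneous category capacities, all goods can be allocated
with feasible envy of at most two goods, however many agents and categories there are.
Alternatively, one addition per agent suffices.

The question of Dror et al.~\cite{DFS23}, whether a complete strongly FEF1 allocation
always exists, remains open. Our proof spends one removal on the difference in prices. It
spends the second on the surplus $\sigma_{ih}$ that an agent loses with her missing good,
and we do not see how one removal could cover both. It is also open whether the strong
notion admits a constant bound when $\Delta$ is unbounded. Finally, our argument rests on
a fixed point and gives no polynomial-time algorithm.

\end{document}
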